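\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\den}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{To the edge of the gamma:\\ entropic limit theorems on chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an entropic gamma limit theorem on Wiener chaos, with optimal rates. Let $F$ be a multiple Wiener--It\^o integral of any fixed order with variance $\alpha$, and let $M$ be the larger of the errors in its third and fourth cumulants with respect to the gamma law of shape $\alpha$. The relative entropy of $\alpha+F$, conditioned to be positive, is at most of order $M^{\alpha/2}$ if $\alpha<4$, $M^2\log(1/M)$ if $\alpha=4$, and $M^2$ if $\alpha>4$. No regularity or negative moment assumption is made. All three rates are attained, and for $\alpha>4$ the lower bound holds for every $F$ with $M$ small. We then extend Barron's entropic central limit theorem to nonlinear statistics and arbitrary limits: for polynomials of bounded degree in i.i.d.\ variables of finite entropy, convergence in law to a non-constant limit implies convergence in total variation and convergence of the entropy. The only moment assumption is the one that makes the variances finite.
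\end{abstract}

\section{Introduction}

Relative entropy is one of the most demanding ways to compare a random variable with its limit. For $X$ and $Y$ with densities $f_X$ and $f_Y$, write
\[
H(X)=-\int f_X\log f_X,\qquad D(X\|Y)=D(X\|f_Y)=\int f_X\log\frac{f_X}{f_Y}.
\]
Pinsker's inequality $2\operatorname{TV}(X,Y)^2\le D(X\|Y)$ shows that entropic convergence implies convergence in total variation. The Gaussian target is well understood. Barron \cite{Bar} proved the entropic central limit theorem for i.i.d.\ sums assuming only finite variance and finite entropy, and optimal rates followed in \cite{ABBN,BCG}. On Wiener chaos, Nourdin, Peccati and Swan \cite{NPS} bounded the relative entropy in terms of the fourth cumulant, and Herry, Malicet and Poly \cite{HMP} showed that the densities converge with all their derivatives.

The basic non-Gaussian target is the gamma law, with density
\[
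\gamma_{\alpha,\lambda}(x)=\frac{\lambda^\alpha}{\Gamma(\alpha)}x^{\alpha-1}e^{-\lambda x},\qquad x>0.
\]
Nourdin and Peccati \cite{NP} proved that, on a fixed Wiener chaos, four moments characterize convergence in law to a centered gamma variable. Arras and Swan \cite{AS} asked whether this theorem has an entropic version. With this aim they established a De Bruijn identity and an HSI inequality, in the spirit of \cite{LNP}, for the standardized Fisher information
\[
J_{st,\gamma}(X)=\E\Big[X\Big(\frac{f_X'(X)}{f_X(X)}-\frac{\alpha-1}{X}+\lambda\Big)^2\Big].
\]
They left the limit theorem itself open. Later work gave Wasserstein bounds \cite{DP}, the optimal rate in a smooth distance on the second chaos \cite{AEK}, and convergence of densities under negative moment assumptions \cite{BDH,DH}. To our knowledge no entropy bound has been obtained. Two difficulties stand in the way.
\begin{enumerate}
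\item The target lives on a half-line and a shifted chaos variable usually does not, so its relative entropy is infinite. One must pass to its absolutely continuous part with respect to the target, that is, condition it to be positive. But if the density is $\mathcal C^1$ and positive at $0$, and $\alpha\ne1$, the conditioned variable has $J_{st,\gamma}=\infty$. The logarithmic Sobolev and HSI inequalities then say nothing.
\item If $M$ is the error in the cumulants, the Stein discrepancy is of order $\sqrt M$. A bound quadratic in this discrepancy is of order $M$, whereas the true order turns out to be $M^2$ for large $\alpha$. A further cancellation is needed, and it has to be tracked up to the edge of the support.
\end{enumerate}
We overcome both difficulties and answer the question of \cite{AS} with the optimal rate (Theorem \ref{main} and Proposition \ref{sharp}).

It is then natural to ask whether entropic convergence depends on the inputs being Gaussian, or on the limit being Gaussian or gamma. For polynomials in non-Gaussian variables, even convergence in total variation has required regularity of the input law: gamma or beta inputs in \cite{NPo2}, a density of bounded variation in \cite{Kos}, or Doeblin's condition (a density bounded below on an interval) in \cite{NPo3,BC,KZ}. Theorem \ref{barron} shows that the mere existence of a density gives convergence in total variation, and that finite entropy gives convergence of the entropy, whatever the limit.

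\subsection{Overview of the results}

Relative entropy is invariant under dilations, so we take $\lambda=1$ and write $\gamma=\gamma_{\alpha,1}$. Let $F$ belong to the $q$-th Wiener chaos, with $\E[F^2]=\alpha$. Put
\begin{equation}\label{defM}
X=\alpha+F,\qquad \delta_3=\kappa_3(F)-2\alpha,\qquad \delta_4=\kappa_4(F)-6\alpha,\qquad M(F)=\max(|\delta_3|,|\delta_4|),
\end{equation}
and let $X^+$ have the law of $X$ given $X>0$. Our first result is
\begin{equation}\label{rate}
D(X^+\|\gamma)\le C_{q,\alpha}\,\omega_\alpha(M(F)),\qquad
\omega_\alpha(t)=\begin{cases}t^{\alpha/2},&\alpha<4,\\ t^2\log(e+1/t),&\alpha=4,\\ t^2,&\alpha>4.\end{cases}
\end{equation}
The discarded mass $\Pb(X\le0)$ is at most of order $M(F)^{\alpha/2}$. For $\alpha>4$ and small $M(F)$, the entropy is also bounded below by a multiple of $M(F)^2$.

Here is the intuition behind the threshold. The edge of the gamma law is blurred on the scale $\sqrt M$, which costs $M^{\alpha/2}$. Beyond this layer, the relative error of the density at a point $x\le1$ is of order $M/x^2$, which costs $M^2\int_{\sqrt M}^1x^{\alpha-5}dx$. The integral stays bounded exactly when $\alpha>4$. In terms of chi-square laws, the transition occurs at eight degrees of freedom.

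The proof does not use the De Bruijn identity. It starts from the formula of Nourdin and Viens \cite{NV}, which expresses the density through the carr\'e du champ $V$ of $X$. We show that the small values of $V$ obey the bounds of a gamma variable down to the scale $M^{3/4}$, well inside the blurred layer. We then expand $V-X$ in eigenfunctions and solve a confluent hypergeometric equation for each of them. The idea of expanding the Stein error in eigenfunctions and inverting shifts of the target's generator appears, for the Gaussian target, in the work of Mansanarez, Poly and Swan \cite{MPS}.

Our second result concerns polynomials $Q_n$ of bounded degree in i.i.d.\ copies of a variable $\xi$. If $H(\xi)>-\infty$ and $\xi$ has enough moments for the variances to be finite, then for any non-constant $Y$,
\[
Q_n\to Y\text{ in law}\quad\Longrightarrow\quad \operatorname{TV}(Q_n,Y)\to0\ \text{ and }\ H(Q_n)\to H(Y).
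\]
For Gaussian and gamma limits, the relative entropy then tends to zero (after conditioning in the gamma case). No assumption of homogeneity or of low influences is made. Here the carr\'e du champ is replaced by a sum of conditional Stein kernels, one for each variable, whose small values are controlled by induction on the degree.

\subsection{Structure of the paper}

Section \ref{sec-stein} describes the density of a chaos variable and states the edge and tail estimates. Section \ref{sec-cancel} proves the second order cancellation. Section \ref{sec-main} contains the entropic four moments theorem and its optimality. Section \ref{sec-barron}, which is independent of the previous three, treats polynomials in i.i.d.\ variables. Two technical proofs are postponed to Section \ref{sec-app}.

\section{Stein kernel structure on Wiener chaos}\label{sec-stein}

Fix $q\ge2$, $\alpha>0$ and $F$ as in \eqref{defM}. Until the end of Section \ref{sec-main}, the constants $c,C>0$ depend only on $q$, $\alpha$ and explicitly fixed parameters. Let $\cL$ be the Ornstein--Uhlenbeck generator divided by $q$, and set
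\[
\Gamma[U,U']=\tfrac12\big(\cL(UU')-U\cL U'-U'\cL U\big),\qquad \Gamma[U]=\Gamma[U,U]\ge0.
\]
Let $\cP_k$ be the sum of the chaoses of order at most $k$. We use four standard facts; see \cite{NPbook} for the first three and \cite{CW} for the last.
\begin{itemize}
\item[(W1)] $\cP_j\cP_k\subset\cP_{j+k}$, and $\cL$ acts on the $k$-th chaos as multiplication by $-k/q$.
\item[(W2)] If $U,U'\in\cP_k$ and $\phi$ is smooth with derivatives of polynomial growth, then
\[
\E[\phi(U')\cL U]=-\E\big[\phi'(U')\Gamma[U,U']\big]=\E\big[U\big(\phi'(U')\cL U'+\phi''(U')\Gamma[U']\big)\big].
\]
\item[(W3)] $\|U\|_r\le C_{k,r}\|U\|_2$ for $U\in\cP_k$ and $r<\infty$.
\item[(W4)] $\Pb(|U|\le t\|U\|_2)\le C_kt^{1/k}$ for $0\neq U\in\cP_k$ and $t>0$.
\end{itemize}
We say that $U$ has \emph{size} $\eta$ if $U\in\cP_k$ and $\|U\|_2\le C\eta$, where $k$ and $C$ do not depend on $F$ or on the parameter $\eps$ below. Constants in estimates for $U$ may depend on this $k$ and $C$. By (W1) and (W3), sizes multiply under products and under $\Gamma$, and they are preserved by $\cL$.

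We have $\cL X=\alpha-X$. For the Laguerre diffusion the carr\'e du champ would equal $X$, so we set
\[
V=\Gamma[X],\qquad R=V-X.
\]
The next lemma is known \cite{NP}. We recall the spectral proof of \cite{ACP}.

\begin{lem}\label{R}
We have $R\in\cP_{2q-1}$, $\E[R]=0$, $\E[RF]=\delta_3/2$ and $\E[R^2]\le3M(F)$.
\end{lem}
\begin{proof}
By (W2), $\E[F^{j+1}]=j\E[F^{j-1}V]$. Taking $j=1,2,3$ gives $\E[R]=0$, $\E[RF]=\delta_3/2$ and $\E[RF^2]=\delta_4/3-\delta_3$. The variable $P=F^2-2F-\alpha\in\cP_{2q}$ satisfies $(\cL+2)P=2R$. On $\cP_{2q}$ we have $0\le\cL+2\le2$, and this operator vanishes on the top chaos. Hence $R\in\cP_{2q-1}$ and $\E[R^2]\le\E[PR]=\delta_4/3-2\delta_3$.
\end{proof}

By (W2), $\E[V\phi'(X)]=\E[F\phi(X)]$. Thus the measure $\E[V;X\in dx]$ has the density
\[
\psi(x)=\E[F;X>x]\in[0,\sqrt\alpha].
\]
Since $V>0$ almost surely by (W4), $X$ has a density $p$, and $p(X)\E[V|X]=\psi(X)$, as in \cite{NV}. Jensen's inequality yields
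\begin{equation}\label{log}
\log p(X)\le\log\psi(X)-\E[\log V\,|\,X].
\end{equation}
For integrable $U$, let $\den U$ be the density of the measure $\E[U;X\in dx]$. Then $\den1=p$, $\den V=\psi$ and $\den{UX}=x\den U$. In particular, almost everywhere,
\begin{equation}\label{psi}
\psi'=(\alpha-x)p,\qquad \psi=xp+\den R,\qquad x\den R=\den{RV}-\den{R^2}.
\end{equation}
The gamma counterpart of $\psi$ is $\psi_0=x\gamma$, which satisfies $\psi_0'=(\alpha-x)\psi_0/x$.

Suppose now that $M(F)\le\eps^2$ with $0<\eps\le1/2$, so that $R$ has size $\eps$. Put
\[
W=2+R^2/\eps^2,\qquad Z=\log_+(\eps W/V),\qquad \Lambda=6\log(1/\eps).
\]
Then $W$ has size $1$ and $\eps+|R|\le\eps W$. Since $X=V-R$ and $V\ge0$,
\begin{equation}\label{layer}
|X|\le\eps W\ \text{ and }\ V\le\eps W\qquad\text{on }\{X\le\eps\}.
\end{equation}
The following estimates are proved in Section \ref{sec-app}.

\begin{lem}\label{edge}
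We have $\E[Z]\le C\eps^\alpha$. Moreover, for $U$ of size $1$ and $\theta>0$,
\begin{align}
\E[|U|;X\le x]&\le Cx^\alpha&&(x\ge\eps),\label{left}\\
\E[|U|;X>x]&\le C_\theta e^{-(1-\theta)x}&&(0\le x\le\Lambda).\label{right}
\end{align}
\end{lem}

For functions $a,b$ on $[\eps,\Lambda]$, we write $a\preceq b$ if, for every $\theta>0$, $|a(x)|\le C_\theta b(x)e^{\theta x}$ on this interval. Powers of $x$ are thus irrelevant for $x\ge1$. Lemma \ref{edge} and Fubini's theorem give, for $U$ of size $1$ and $\beta>0$,
\begin{gather}
\E[|U|X^{-\beta};X\ge x]\le C\Big(1+\int_x^1y^{\alpha-\beta-1}dy\Big)\qquad(\eps\le x\le1),\label{neg}\\
\E[|U|e^X;1\le X\le x]\preceq1,\qquad \E[|U|e^{X/5};X\le\Lambda]\le C,\qquad \E[|U|;X>\Lambda]\le C\eps^5.\label{exp}
\end{gather}
Using \eqref{neg} with $\beta=\alpha+j$ when $x\le1$, and \eqref{exp} when $x\ge1$, we deduce
\begin{equation}\label{int}
\int_1^x\frac{\den U(y)}{y^j\psi_0(y)}\,dy\preceq x^{-j},\qquad j=1,2.
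\end{equation}

\section{A second order cancellation}\label{sec-cancel}

Although $R$ has size $\eps$, its effect on the law of $X$ is of order $\eps^2$.

\begin{prop}\label{cancel}
We have $\den{RV}\preceq\eps^2\gamma$ and $\psi/\psi_0-1\preceq\eps^2x^{-2}$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{cancel}, part I: a Wronskian identity.}
By Lemma \ref{R}, $R$ is a sum of at most $2q-1$ variables $U$ of size $\eps$ with $\cL U=-\mu U$ and $0<\mu<2$. Fix one of them and put
\[
A(x)=\E[U;X\le x]=-\E[U;X>x],\qquad w=\den{UV},\qquad n=\den{UR}.
\]
Then $w=xA'+n$. For the first claim it suffices to prove $w\preceq\eps^2\gamma$.

Apply (W2) with $U'=X$ and $\phi'$ compactly supported. Since $\E[U\phi(X)]=-\int\phi'A$, we obtain
\[
w'=(\alpha-x)A'-\mu A
\]
in the sense of distributions. So $w$ has an absolutely continuous version. All moments of $U$ and $X$ are finite and $w$ is integrable, so $A$ and $w$ decay faster than any power at $\pm\infty$. If $v$ solves $xv''+(\alpha-x)v'+\mu v=0$ on an interval, the two equations for $w$ give, on that interval,
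\begin{equation}\label{wronski}
(v'w+\mu vA)'=v''n.
\end{equation}
The gain comes from the right-hand side, because $UR$ has size $\eps^2$.

\medskip\noindent\textbf{Part II: the case $\mu\ne1$.}
Take the Kummer function $v_1={}_1F_1(-\mu;\alpha;x)$ on $\R$ and the Tricomi function $v_2=\mathsf U(-\mu,\alpha,x)$ on $(0,\infty)$. We use the following classical properties \cite[\S\S13.2, 13.3, 13.7]{DLMF}.
\begin{itemize}
\item The Wronskian is $v_1'v_2-v_1v_2'=1/(\Gamma(-\mu)\psi_0)$.
\item The function $v_1$ is entire, $v_1''$ is bounded on $(-\infty,1]$, and $|v_1|+|v_1''|\le Ce^x$ on $[1,\infty)$.
\item On $[1,\infty)$, $v_2''$ is bounded. On $(0,1]$, $|v_2''|\le Cx^{-\alpha-1}$, and therefore $|v_2|\le Cx^{-\alpha}$.
\end{itemize}
Integrate \eqref{wronski} from $-\infty$ for $v_1$ and from $+\infty$ for $v_2$. The boundary terms vanish, and eliminating $A$ gives
\[
w(x)=\Gamma(-\mu)\psi_0(x)\Big(v_2(x)\int_{-\infty}^xv_1''n+v_1(x)\int_x^\infty v_2''n\Big),\qquad x>0.
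\]
For $\eps\le x\le1$, the first term in the bracket is at most $C\eps^2$ in absolute value by \eqref{left}, and the second at most $C\eps^2/x$ by \eqref{neg}. For $1\le x\le\Lambda$, both are at most $C_\theta\eps^2e^{\theta x}$, by \eqref{exp} and \eqref{right} respectively. Hence $w\preceq\eps^2\psi_0/x=\eps^2\gamma$.

\medskip\noindent\textbf{Part III: the case $\mu=1$.}
Now $v=x-\alpha$ is a solution, and \eqref{wronski} gives $w=(\alpha-x)A$. Together with $w=xA'+n$, this reads $(A/\psi_0)'=-n/(x\psi_0)$. By \eqref{int}, there is a number $c_1$ with
\[
A-c_1\psi_0\preceq\eps^2\gamma.
\]
The third cumulant determines $c_1$. Indeed, $U$ is the projection of $R$ on the $q$-th chaos, so $\int_\R A=-\E[UF]=-\delta_3/2$. By \eqref{layer}, \eqref{left} and \eqref{exp},
\[
\int_{\R\setminus[\eps,\Lambda]}|A|\le\E[|U|(\eps-X);X\le\eps]+\E[|U|X;X>\Lambda]\le C\eps^2.
\]
Since $\gamma(x)e^{x/2}$ is integrable and $\int_\eps^\Lambda\psi_0\ge c$, it follows that $|c_1|\le C\eps^2$. Thus $A\preceq\eps^2\gamma$ and $w\preceq\eps^2\gamma$. The first claim is proved.

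\medskip\noindent\textbf{Part IV: the function $\psi$.}
By \eqref{psi},
\[
\Big(\frac\psi{\psi_0}\Big)'=\frac{(x-\alpha)\den R}{x\psi_0}=\frac{(x-\alpha)\den{RV}}{x^2\psi_0}-\frac{\den{FR^2}}{x^2\psi_0}.
\]
The first term is $\preceq\eps^2x^{-3}$ by the first claim, and \eqref{int} applies to the second. Integrating from $1$, we get $\psi/\psi_0-c_2\preceq\eps^2x^{-2}$ for some number $c_2$. Equivalently, $x\psi-c_2x\psi_0\preceq\eps^2\gamma$. Next,
\[
\int_\R x\psi=\E[XV]=\alpha(\alpha+1)+\frac{\delta_3}2=\int_0^\infty x\psi_0+\frac{\delta_3}2 .
\]
In both integrals, the part outside $[\eps,\Lambda]$ is at most $C(\eps^{\alpha+2}+\eps^5)$ in absolute value. For $\psi$ this follows from \eqref{layer}, \eqref{left} and \eqref{exp}. Hence $|c_2-1|\le C\eps^2$, which ends the proof. \hfill$\Box$

\section{The entropic four moments theorem for the gamma law}\label{sec-main}

Recall the notation \eqref{defM} and \eqref{rate}, with $\omega_\alpha(0)=0$.

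\begin{theo}\label{main}
Let $q\ge2$ and $\alpha>0$. There are $c,C>0$, depending only on $q$ and $\alpha$, such that every $F$ in the $q$-th Wiener chaos with $\E[F^2]=\alpha$ satisfies
\begin{gather*}
D(X^+\|\gamma)\le C\,\omega_\alpha(M(F)),\qquad \Pb(X\le0)\le C\,M(F)^{\alpha/2},\\
D(X^+\|\gamma)+\Pb(X\le0)\ge c\,M(F)^2.
\end{gather*}
In particular, if $\alpha>4$ and $M(F)$ is small enough, then $\frac c2M(F)^2\le D(X^+\|\gamma)\le CM(F)^2$.
\end{theo}

\begin{rem}
On Wiener chaos, gamma limits are known to occur when $q$ is even and $2\alpha$ is an integer \cite{NP}. The proof uses only (W1)--(W4). By \cite{CW}, these properties also hold, uniformly in the dimension, for products of Laguerre generators with shape parameters at least $1$, because the invariant measure is log-concave. The theorem therefore holds on Laguerre chaos too, where every $\alpha\ge1$ occurs as a limit.
\end{rem}

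\noindent\textbf{Proof of Theorem \ref{main}, part I: reduction and lower bound.}
Let $\Psi(s)=s\log s-s+1$ and $m_+=\Pb(X>0)$. Cantelli's inequality gives $m_+\ge\alpha/(1+\alpha)$. We have
\[
\mathcal D:=\int_0^\infty\gamma\,\Psi(p/\gamma)=m_+D(X^+\|\gamma)+\Psi(m_+),\qquad 0\le\Psi(m_+)\le1-m_+.
\]
Since $\Psi(s)\ge(\sqrt s-1)^2$,
\[
\int_\R(\sqrt p-\sqrt\gamma)^2\le\mathcal D+1-m_+\le D(X^+\|\gamma)+2\Pb(X\le0).
\]
The variances agree, so $\delta_j=\int(x-\alpha)^j(p-\gamma)$ for $j=3,4$. By Cauchy--Schwarz and (W3), $\delta_j^2\le C\int(\sqrt p-\sqrt\gamma)^2$. This is the lower bound. The bound on $\Pb(X\le0)$ is \eqref{left} at $x=\eps$, and it is trivial if $M(F)\ge1/4$. It remains to prove $\mathcal D\le C\omega_\alpha(M(F))$.

\medskip\noindent\textbf{Part II: the right tail.}
We have $\gamma\Psi(p/\gamma)\le\gamma+p\log_+(p/\gamma)$. By \eqref{log}, on $\{X>0\}$,
\[
\log_+\frac p\gamma(X)\le\E[\Theta|X],\qquad \Theta=C\big(1+|X|+\big|\log|X|\big|\big)+\log_+\frac1V.
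\]
By (W3) and (W4), $\|\Theta\|_5\le C$. Hence $\mathcal D\le C$ for every $F$. It is thus enough to prove $\mathcal D\le C\omega_\alpha(\eps^2)$ whenever $M(F)\le\eps^2$ and $0<\eps\le\eps_0$, for some $\eps_0(q,\alpha)$. For such $\eps$, H\"older's inequality and \eqref{exp} give
\begin{equation}\label{D1}
\int_\Lambda^\infty\gamma\,\Psi(p/\gamma)\le C\eps^5+C\,\Pb(X>\Lambda)^{4/5}\le C\eps^4.
\end{equation}

\medskip\noindent\textbf{Part III: the bulk.}
Put $\eta(x)=\eps^2x^{-2}e^{x/10}$. Then $\eta\le2K^{-2}+\eps^{7/5}$ on $I=[K\eps,\Lambda]$. By Proposition \ref{cancel}, we can fix $K\ge1$ large, and then $\eps_0\le1/K$ small, so that on $I$ the functions
\[
t=\frac{\psi_0}\psi,\qquad b=\frac{\den{RV}}{x\psi}
\]
satisfy $|t-1|,|b|\le\min(1/4,C\eta)$. In particular $\psi>0$ on $I$, so $p>0$ almost everywhere there. Let $v(x)=x^{-2}\E[R^2|X=x]$. By \eqref{psi}, $x\psi=x^2p+\den{RV}-\den{R^2}$, that is,
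\[
\frac\gamma p=\frac{t(1-v)}{1-b}.
\]
Note that $\gamma\Psi(p/\gamma)=p\,\Phi(\gamma/p)$, where $\Phi(s)=s-1-\log s$.

Where $v\le1/2$, we have $\gamma/p\in[3/10,5/3]$, and so
\[
\Phi(\gamma/p)\le C(\gamma/p-1)^2\le C(v^2+\eta^2).
\]
Where $v>1/2$, we have $\gamma/p<1$, and so $\Phi(\gamma/p)\le\log(p/\gamma)$. Since $X/V\le1+\eps W/V\le2e^Z$, inequality \eqref{log} gives at such points
\[
\log\frac p\gamma(X)\le\log\frac1{t(X)}+\E\Big[\log\frac XV\,\Big|\,X\Big]\le\log\frac83+\E[Z|X]\le4v(X)^2+\E[Z|X].
\]
Now $v(X)^2\le X^{-4}\E[R^4|X]$. Using \eqref{neg} with $\beta=4$, \eqref{exp} and Lemma \ref{edge}, we obtain
\begin{align}
\int_I\gamma\,\Psi(p/\gamma)&\le C\,\E\big[(R^4+\eps^4e^{X/5})X^{-4};X\in I\big]+\E[Z]\nonumber\\
&\le C\eps^4\Big(1+\int_\eps^1y^{\alpha-5}dy\Big)+C\eps^\alpha.\label{D2}
\end{align}

\medskip\noindent\textbf{Part IV: the edge.}
On $(0,K\eps)$ we have $\gamma(x)\ge cx^{\alpha-1}$, and $\psi(x)=-\E[F;X\le x]\le C\eps^\alpha$ by \eqref{left}. So \eqref{log} gives, on $\{0<X<K\eps\}$,
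\[
\log_+\frac p\gamma(X)\le C+C\log_+\frac\eps X+\E[Z|X].
\]
For $0<u\le1$,
\[
\Pb(0<X\le u\eps)\le\Pb(V\le\eps\sqrt u)+\frac1{\eps\sqrt u}\int_0^{u\eps}\psi\le\Pb(V\le\eps\sqrt u)+C\eps^\alpha\sqrt u.
\]
Integrating against $du/u$ yields $\E[\log_+(\eps/X);X>0]\le2\E[Z]+C\eps^\alpha$. Therefore, by Lemma \ref{edge},
\begin{equation}\label{D3}
\int_0^{K\eps}\gamma\,\Psi(p/\gamma)\le C\eps^\alpha.
\end{equation}
The sum of \eqref{D1}, \eqref{D2} and \eqref{D3} is at most $C\omega_\alpha(\eps^2)$. \hfill$\Box$

\medskip
None of the three rates can be improved.

\begin{prop}\label{sharp}
Let $q$ be even and let $2\alpha$ be a positive integer. There are $F_n$ in the $q$-th chaos with $\E[F_n^2]=\alpha$ and $0<M(F_n)\to0$ such that
\[
D((\alpha+F_n)^+\|\gamma)\ge c\,\omega_\alpha(M(F_n)).
\]
\end{prop}
\begin{proof}
Let $G\sim\gamma$ and $N\sim\mathcal N(0,1)$ be independent. For small $\sigma>0$, set
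\[
X_\sigma=aG+b+\sigma N,\qquad a=\sqrt{1-\sigma^2/\alpha},\qquad b=(1-a)\alpha=O(\sigma^2).
\]
Then $X_\sigma-\alpha$ has variance $\alpha$, and $M(X_\sigma-\alpha)$ is of exact order $\sigma^2$.

This law is a limit of laws from the $q$-th chaos. Indeed, let $\pi_1,\pi_2,\dots$ be products of $q/2$ independent standard Gaussian variables, with disjoint sets of factors. Then $k^{-1}\sum_{i\ne j\le k}\pi_i\pi_j$ and $k^{-1/2}\sum_{i\le k}\pi_{2i-1}\pi_{2i}$ lie in the $q$-th chaos, and they converge in law to $N^2-1$ and $N$ respectively. A linear combination of independent copies converges to $X_\sigma-\alpha$. The moments converge by (W3), so we may rescale to make the variance exactly $\alpha$. Relative entropy is lower semicontinuous, so it suffices to prove $D(X_\sigma^+\|\gamma)\ge c\,\omega_\alpha(\sigma^2)$. For $\alpha>4$ one can apply Theorem \ref{main} to the approximating sequence instead.

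Let $\alpha<4$. By dominated convergence, for $u>0$ and as $\sigma\to0$,
\[
\frac{\Pb(0<X_\sigma^+\le u\sigma)}{\sigma^\alpha}\to\frac{\E[(u-N)_+^\alpha-(-N)_+^\alpha]}{\Gamma(\alpha+1)},\qquad \frac{\Pb(G\le u\sigma)}{\sigma^\alpha}\to\frac{u^\alpha}{\Gamma(\alpha+1)}.
\]
At $u=0$, the first numerator has derivative $\alpha\E[N^{\alpha-1};N>0]$. This is positive and finite, and it equals $1/2$ when $\alpha=1$. So the two limits differ for some $u>0$. The inequality $D(P\|P')\ge(\sqrt{P(E)}-\sqrt{P'(E)})^2$ with $E=(0,u\sigma]$ gives $D(X_\sigma^+\|\gamma)\ge c\sigma^\alpha$.

Let $\alpha=4$. Then $\gamma(x)=x_+^3e^{-x}/6$ has a Lipschitz second derivative on $\R$. Apply Taylor's formula to the density $p_\sigma(x)=a^{-1}\E[\gamma((x-b-\sigma N)/a)]$ of $X_\sigma$. For $0<x\le1$ this gives
\[
\frac{p_\sigma(x)}{\gamma(x)}=1+\frac{3\sigma^2}{x^2}\Big(1+O\Big(x+\frac\sigma x\Big)\Big).
\]
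Conditioning only increases the density on $(0,\infty)$. Hence, for a large fixed $K$,
\[
D(X_\sigma^+\|\gamma)\ge\int_{K\sigma}^{1/K}\gamma(x)\,\Psi(1+\sigma^2x^{-2})\,dx\ge c\,\sigma^4\log(1/\sigma).\qedhere
\]
\end{proof}

\section{A Barron theorem for polynomials}\label{sec-barron}

Fix integers $m,d\ge1$. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with a density $g$ and with $\E[\xi^{2m}]<\infty$. Let $\cQ_d$ be the space of real polynomials in finitely many of the $\xi_i$ in which each monomial involves at most $d$ distinct variables, each with exponent at most $m$. The case $m=1$ is that of multilinear polynomials. Constants now depend only on $m$, $d$ and $g$.

\begin{theo}\label{barron}
Let $Q_n\in\cQ_d$ converge in law to a non-constant random variable $Y$.
\begin{enumerate}
\item[(i)] $Y$ has a density $f$, and $\operatorname{TV}(Q_n,Y)\to0$.
\item[(ii)] If $H(\xi)>-\infty$, then $H(Y)$ is finite and $H(Q_n)\to H(Y)$.
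\item[(iii)] Assume that $H(\xi)>-\infty$ and that, for some constant $C_f$ and finitely many reals $a_j$,
\[
|\log f(x)|\le C_f\Big(1+x^2+\sum_j\big|\log|x-a_j|\big|\Big)\qquad\text{on }S=\{f>0\}.
\]
Let $Q_n^S$ have the law of $Q_n$ given $Q_n\in S$. Then $D(Q_n^S\|Y)\to0$.
\end{enumerate}
In particular, if $H(\xi)>-\infty$, then $D(Q_n\|Y)\to0$ when $Y$ is Gaussian, and $D(Q_n^+\|Y)\to0$ when $Y$ is gamma.
\end{theo}

\begin{rem}
\begin{itemize}
\item For $m=d=1$ and equal coefficients, (iii) is Barron's theorem for summands of finite entropy. The assumptions on $\xi$ say only that the elements $\xi$ and $\xi^m$ of $\cQ_d$ have finite entropy and finite variance, respectively.
\item Every criterion for convergence in law becomes an entropic one. This applies, for homogeneous sums, to de Jong's theorem \cite{dJ} and to its gamma version \cite{DP}.
\item By a diagonal argument, the theorem extends to the $L^2$-closure of $\cQ_d$, and so to finite sums of Wiener chaoses. In that special case (i) is in \cite{NPo1}, and (ii) can also be deduced from \cite{NPo1,BKZ}.
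\end{itemize}
\end{rem}

We introduce some notation. Let $\cH$ be the compact set of one-variable polynomials $h$ of degree at most $m$ with $\E[h(\xi)]=0$ and $\E[h(\xi)^2]=1$. Choose $e_1,\dots,e_m\in\cH$ orthonormal in $L^2(g)$. The products $\prod_{i\in J}e_{l_i}(\xi_i)$ with $|J|\le d$ form an orthonormal basis of $\cQ_d$. Let $\E_i$ denote integration in $\xi_i$. For $Q\in\cQ_d$ we write
\[
Q-\E_iQ=\sum_{l=1}^me_l(\xi_i)Q_{i,l}=s_ih_i(\xi_i),\qquad s_i^2=\sum_lQ_{i,l}^2,\qquad \iota_i=\E[s_i^2].
\]
Here $Q_{i,l}\in\cQ_{d-1}$, $s_i\ge0$ and $h_i\in\cH$ are functions of the variables other than $\xi_i$. The number $\iota_i$ is the influence of $\xi_i$. We call $Q$ \emph{standardized} if it has mean $0$ and variance $1$. In that case the orthonormal expansion gives
\begin{equation}\label{ES}
1\le\sum_i\iota_i\le d,\qquad \Big\|\sum_i(Q-\E_iQ)\Big\|_2\le d.
\end{equation}

\begin{defi}
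Let $\pi(t)=t+\Pb(g(\xi)\ge1/t)$. A family of nonnegative random variables is \emph{thick} if there are $c,C>0$ such that each member $U$ satisfies $\Pb(U\le t)\le C\pi(t^c)$ for all $t\in(0,1]$.
\end{defi}

The function $\pi$ is nondecreasing and tends to $0$ at $0$. Thickness is preserved by mixtures, by fixed positive powers and multiples, and by products or minima of a bounded number of terms. It is also preserved by \emph{arbitrary convex combinations}. Indeed, if $\sum\lambda_jU_j\le t/2$ then $\sum\lambda_j\one_{U_j\le t}\ge1/2$, so Markov's inequality gives
\[
\Pb\Big(\sum\lambda_jU_j\le t/2\Big)\le2\sup_j\Pb(U_j\le t).
\]
The same argument shows that it is preserved by conditional expectations.

\begin{lem}\label{K}
Consider a family of pairs $(U,V)$ such that $\E[U^2]\le C$, the variables $V$ are thick, and $\E[V;U\in E]\le C|E|$ for all Borel sets $E$. Then $U$ has a density $p_U$, and the variables $1/p_U(U)$ and $|U-z|/(1+|z|)$, $z\in\mathbb C$, are thick.
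\end{lem}
\begin{proof}
Since $V>0$ almost surely, $U$ has a density, and $1/p_U(U)\ge\E[V|U]/C$ is thick. Next,
\[
\Pb(|U-z|\le t)\le\Pb(p_U(U)\ge t^{-1/2})+2t^{1/2},
\]
so $|U-z|$ is thick. Finally, $|U-z|/(1+|z|)\ge\min(1,|U-z|)/(2+|U|)$, and $1/(2+|U|)$ is thick by Markov's inequality.
\end{proof}

\begin{lem}\label{onevar}
There are functions $\sigma_h\ge0$, $h\in\cH$, such that the variables $\sigma_h(\xi)$ are thick and
\[
\E[h(\xi)\phi(h(\xi))]\ge\E[\sigma_h(\xi)\phi'(h(\xi))]
\]
for every bounded nondecreasing $\phi\in\mathcal C^1$.
\end{lem}
\begin{proof}
Lemma \ref{K} applies to the pair $(\xi,1/g(\xi))$. Write $h'=a\prod(x-z_j)$. The number $|a|\prod(1+|z_j|)$ dominates the coefficients of $h'$, so it is bounded below on $\cH$. Hence $|h'(\xi)|$ is thick. Put $U=h(\xi)$. Since $h$ takes each value at most $m$ times,
\[
\E\Big[\frac{|h'(\xi)|}{g(\xi)};U\in E\Big]\le m|E|.
\]
By Lemma \ref{K}, $1/p_U(U)$ is thick.

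Let $\psi_U(y)=\E[U;U>y]\ge0$, and let $F_U$ be the distribution function of $U$. Then $\psi_U(U)=k(F_U(U))$, where $k(u)=\int_u^1F_U^{-1}$. The function $k$ is concave, vanishes at $0$ and $1$, and has maximum $\E|U|/2\ge c$. Thus $k(u)\ge c\min(u,1-u)$. As $F_U(U)$ is uniform, $\psi_U(U)$ is thick.

Set $\sigma_h=(\psi_U/p_U)\circ h$. Then $\sigma_h(\xi)$ is thick, and $\E[U\phi(U)]=\int\phi'\psi_U\ge\int_{\{p_U>0\}}\phi'\psi_U$, which is the claimed inequality.
\end{proof}

We obtain an anti-concentration bound which does not depend on the number of variables and which holds for every input density.

\begin{prop}\label{thick}
Every standardized $Q\in\cQ_d$ has a density $p_Q$, and the variables $1/p_Q(Q)$ are thick. The variables $|P|/\|P\|_2$, $0\ne P\in\cQ_d$, are thick.
\end{prop}
\begin{proof}
The second statement is trivial for the space $\cQ_0$ of constants. Assume it for $\cQ_{d-1}$. Let $Q\in\cQ_d$ be standardized, and put
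\[
V=\sum_is_i^2\sigma_{h_i}(\xi_i)=\sum_{i,l}\|Q_{i,l}\|_2^2\cdot\sigma_{h_i}(\xi_i)\frac{Q_{i,l}^2}{\|Q_{i,l}\|_2^2},
\]
omitting zero terms. Since $h_i$ is independent of $\xi_i$, the variables $\sigma_{h_i}(\xi_i)$ are thick. The weights $\|Q_{i,l}\|_2^2$ add up to at least $1$. So $V$ dominates a convex combination of products of two thick variables, and it is thick.

Let $\phi\in\mathcal C^1$ be bounded and nondecreasing. Apply Lemma \ref{onevar} in the variable $\xi_i$, with the other variables fixed, and sum over $i$. By \eqref{ES},
\[
\E[V\phi'(Q)]\le\E\Big[\phi(Q)\sum_i(Q-\E_iQ)\Big]\le d\,\|\phi\|_\infty.
\]
Taking for $\phi$ the primitives of nonnegative test functions, we get $\E[V;Q\in E]\le d|E|$. Lemma \ref{K} now gives both statements for $\cQ_d$, because a non-constant $P$ is a multiple of some $Q-z$ with $Q$ standardized and $z$ real.
\end{proof}

The other ingredient is a compactness property, proved in Section \ref{sec-app}.

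\begin{prop}\label{compact}
As $Q$ ranges over the standardized elements of $\cQ_d$, the variables $Q^2$ are uniformly integrable and the densities $p_Q$ form a relatively compact subset of $L^1(\R)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{barron}]
For large $n$, $Q_n$ is not constant. By Proposition \ref{compact}, all limit points in law of the standardized versions of $Q_n$ have mean $0$ and variance $1$. The convergence of types theorem then shows that the mean and variance of $Q_n$ converge to those of $Y$, which are finite. Hence the densities $p_n$ of $Q_n$ are relatively compact in $L^1$, which proves (i). It also follows that the $Q_n^2$ are uniformly integrable, and that $1/p_n(Q_n)$ and $|Q_n-a_j|$ are thick.

Assume $H(\xi)>-\infty$. As $\xi$ has finite variance, this means that $\E[\log_+g(\xi)]<\infty$, or equivalently $\int_0^1\pi(t)\,dt/t<\infty$. Consequently $\log_+(1/U)$ is uniformly integrable when $U$ ranges over any thick family. The variables $p_n(Q_n)$ are thick as well, because
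\[
\Pb(p_n(Q_n)\le t)\le\Pb(|Q_n|>t^{-1/2})+2t^{1/2}\le Ct^{1/2}.
\]
So the variables $\log p_n(Q_n)$ are uniformly integrable. Since $p_n\to f$ in $L^1$, they converge in law to $\log f(Y)$. This proves (ii).

Under the hypothesis of (iii), the variables $\one_S(Q_n)\log f(Q_n)$ are uniformly integrable, and by (i) they converge in law to $\log f(Y)$. Moreover $\Pb(Q_n\in S)\to1$. Therefore
\[
D(Q_n^S\|Y)=\frac{\E[\log p_n(Q_n)-\log f(Q_n);Q_n\in S]}{\Pb(Q_n\in S)}-\log\Pb(Q_n\in S)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Appendix}\label{sec-app}

\noindent\textbf{Proof of Lemma \ref{edge}, part I: small values of $V$.}
Set $S=R+\cL R$ and $T=2\Gamma[X,R]+\Gamma[R]$. Then
\[
\cL V=\alpha-V+S,\qquad \Gamma[V]=V+T,\qquad |T|\le\sqrt V\Big(\eps+\frac{\Gamma[R]}\eps\Big)+\Gamma[R],
\]
where we used $|\Gamma[X,R]|^2\le V\,\Gamma[R]$. The variable $S$ has size $\eps$, and $\Gamma[R]$ has size $\eps^2$. For $\beta\ge0$, consider the statement
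\begin{equation}\label{Hb}
\E[|U|e^{-sV}]\le Cs^{-\beta}\qquad\text{for all $U$ of size $1$ and all }0<s\le\eps^{-3/2}.
\end{equation}
It is trivial for $\beta=0$, and for $s\le1$. Assume it for some $\beta$. Let $U$ have size $1$, and let $\ell(s)=\E[Ue^{-sV}]$. By (W2) with $U'=V$,
\[
(1+s)\ell'(s)+\alpha\ell(s)=\E\big[(sUT-US-s^{-1}\cL U)e^{-sV}\big].
\]
Use $\sqrt Ve^{-sV}\le s^{-1/2}e^{-sV/2}$ and \eqref{Hb}. For $1\le s\le\eps^{-3/2}$, the right-hand side is at most
\[
C\big(\eps s^{1/2}+\eps^2s+\eps+s^{-1}\big)s^{-\beta}\le Cs^{-\beta-1/6}
\]
in absolute value. Thus $|((1+s)^\alpha\ell)'|\le Cs^{\alpha-1-\beta-1/6}$. Integrating from $1$ gives $|\ell(s)|\le Cs^{-\beta'}$, with $\beta'=\min(\alpha,\beta+1/7)$. Applying this to $1+U^2\ge|U|$ proves \eqref{Hb} for $\beta'$. After $\lceil7\alpha\rceil$ steps, \eqref{Hb} holds with $\beta=\alpha$. Taking $s=1/t$, we get $\E[|U|;V\le t]\le Ct^\alpha$ for $t\ge\eps^{3/2}$.

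Fix an integer $k>\alpha$. Since $\one_{V\le tW}\le\sum_{j\ge0}2^{-jk}W^k\one_{V\le2^{j+1}t}$, we conclude that
\begin{equation}\label{VW}
\E[|U|;V\le tW]\le Ct^\alpha\qquad(t\ge\eps^{3/2}).
\end{equation}
If $x\ge\eps$ and $X\le x$, then $V\le x+|R|\le xW$. So \eqref{VW} implies \eqref{left}.

Next, $\E[Z]=\int_0^\eps\Pb(V\le tW)\,dt/t$. The range $t\ge\eps^{3/2}$ contributes at most $C\eps^\alpha$. For smaller $t$, the probability is at most $C\eps^{3\alpha/2}$ by \eqref{VW}. It is also at most $\Pb(V\le\sqrt t)+\Pb(W>t^{-1/2})\le Ct^c$, by (W4) and $\E[V]=\alpha$. It is therefore at most $C\eps^\alpha t^{c/3}$, and $\E[Z]\le C\eps^\alpha$ follows.

\medskip\noindent\textbf{Part II: the right tail.}
Let $r=\den{R\one_{R>1}}\ge0$. Then $\int r\le\E[R^6]\le Ce^{-\Lambda}$, and $\psi\le(x+1)p+r$ by \eqref{psi}. Fix $a\in(0,1)$, and choose $x_0\ge\alpha+1$ such that $x-\alpha\ge a(x+1)$ for $x\ge x_0$. For such $x$,
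\[
-\psi'=(x-\alpha)p\ge a\psi-r.
\]
Hence, for $x_0\le x\le\Lambda$,
\[
\Pb(X>x)\le\psi(x)\le Ce^{-ax}+\int r\le Ce^{-ax}.
\]
Since $a$ is arbitrary, H\"older's inequality and (W3) give \eqref{right}. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Proposition \ref{compact}, part I: truncation and orthogonality.}
We use a truncation as in \cite{MOO}. Given $\eta>0$, replace each $e_l$ in the orthonormal expansion of $P\in\cQ_d$ by a bounded centered function $\tilde e_l$ close to it in $L^2(g)$. If the approximation is good enough, the resulting variable $\tilde P$ satisfies
\begin{equation}\label{trunc}
\|P-\tilde P\|_2\le\eta\|P\|_2,\qquad \|\tilde P\|_4\le C_\eta\|P\|_2.
\end{equation}
The first bound holds because terms with different sets of variables remain orthogonal, and each set carries at most $m^d$ terms. The second follows from Burkholder's inequality by induction on $d$. Indeed, the martingale differences of $\tilde P$ have the form $\sum_l\tilde e_l(\xi_i)\tilde P^{i,l}$, where $P^{i,l}\in\cQ_{d-1}$ and $\sum_{i,l}\|P^{i,l}\|_2^2\le\|P\|_2^2$. The uniform integrability of $Q^2$ follows from \eqref{trunc}.

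We also need the following bound. Let $u$ be bounded with $\E[u(\xi)]=0$. Let each $A_i\in L^2$ be free of $\xi_i$ and be a sum of functions of at most $k$ variables. Then
\begin{equation}\label{orth}
\Big\|\sum_iu(\xi_i)A_i\Big\|_2^2\le(k+1)\|u\|_\infty^2\sum_i\|A_i\|_2^2,
\end{equation}
because each Hoeffding component of the sum receives contributions from at most $k+1$ indices $i$.

By the Kolmogorov--Riesz theorem, it remains to show that $\|p_Q(\cdot-t)-p_Q\|_1\to0$ as $t\to0$, uniformly in standardized $Q$. Fix $\eta>0$.

\medskip\noindent\textbf{Part II: low influences.}
We claim that there are $\iota_0>0$ and $C_\eta$ such that, if $\max_i\iota_i\le\iota_0$, then
\begin{equation}\label{ibp}
|\E[\phi'(Q)]|\le C_\eta\|\phi\|_\infty+2\eta\|\phi'\|_\infty\qquad\text{for all }\phi\in\mathcal C_b^1.
\end{equation}
Regularized integration by parts is the method of \cite{NPo1,NPo3}. In place of Doeblin's condition, we use an identity of zero-bias type \cite{GR} near a Lebesgue density point.

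Choose $c_0>0$ such that $B=\{g\ge c_0\}$ has positive measure, and fix $m$ distinct density points $x_1,\dots,x_m$ of $B$. The sum $\sum_lh'(x_l)^2$ is bounded above and below on $\cH$. By \eqref{ES}, one of these points, say $x_*$, is such that the variables
\[
P_i=\partial_iQ|_{\xi_i=x_*}=s_ih_i'(x_*)\in\cQ_{d-1}
\]
satisfy $|P_i|\le Cs_i$ and $c\le\sum_i\|P_i\|_2^2\le C$. By Proposition \ref{thick}, $T=\sum_iP_i^2$ is thick. So there is $\chi\in\mathcal C_c^1((0,\infty))$, independent of $Q$, with $0\le y\chi(y)\le1$ and $\E[1-T\chi(T)]\le\eta$.

For small $r\le1$, let $B_-=B\cap[x_*-r,x_*]$ and $B_+=B\cap[x_*,x_*+r]$. Define
\[
b=\frac\lambda g\Big(\frac{\one_{B_+}}{|B_+|}-\frac{\one_{B_-}}{|B_-|}\Big),\qquad \rho(x)=\int_x^\infty bg,
\]
where $\lambda>0$ is chosen so that $\int\rho=1$. Then $b$ is bounded, $\E[b(\xi)]=0$, $0\le\rho\le\lambda$, and $\rho$ is supported in $[x_*-r,x_*+r]$. For $\varphi\in\mathcal C^1$,
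\[
\E[b(\xi)\varphi(\xi)]=\int\varphi'\rho.
\]
The number $1/\lambda$ is the distance between the barycenters of $B_+$ and $B_-$, so it is at least $(|B_+|+|B_-|)/2$. Since $x_*$ is a density point, $\kappa:=\int_{B^c}\rho$ tends to $0$ with $r$. The function $\tau=\rho\one_B/g$ is bounded, and $\E[\tau(\xi)]=1-\kappa$.

Let $\E^{(i)}$ be the expectation when $\xi_i$ has density $\rho$ and the other variables are unchanged. Apply the last identity in each variable. As $P_i$ is free of $\xi_i$,
\begin{align*}
\E\Big[\phi(Q)\chi(T)\sum_ib(\xi_i)P_i\Big]={}&\sum_i\E^{(i)}\big[P_i\,\partial_iQ\,\phi'(Q)\chi(T)\big]\\
&+\sum_i\E^{(i)}\big[P_i\,\phi(Q)\chi'(T)\,\partial_iT\big].
\end{align*}
The left-hand side is at most $C_{r,\chi}\|\phi\|_\infty$ in absolute value, by \eqref{orth}. For the last sum, note that $|\chi'(T)\partial_iT|^2\le C_\chi\sum_j(\partial_iP_j)^2$, and that $(\partial_iP_j)^2\le C\,\E_i[(P_j-\E_iP_j)^2]$ when $|\xi_i-x_*|\le1$. By Cauchy--Schwarz and \eqref{ES} applied to each $P_j$, this sum is at most $C_\chi\|\phi\|_\infty$ in absolute value.

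In the remaining sum we make three replacements. First we replace $\partial_iQ$ by $P_i$, using $|\partial_iQ-P_i|\le Crs_i$ on the support of $\rho$. Then we replace $\E^{(i)}[\,\cdot\,]$ by $\E[\tau(\xi_i)\,\cdot\,]$. Finally we replace $\tau(\xi_i)$ by $1$. The result is $\E[\phi'(Q)T\chi(T)]$, and the total error is at most
\[
\|\chi\|_\infty\|\phi'\|_\infty\Big(Cr+C\kappa+\E\Big|\sum_iu(\xi_i)P_i^2\Big|\Big),\qquad u=\tau-\E[\tau(\xi)].
\]
Fix $r$ so that $\|\chi\|_\infty(Cr+C\kappa)\le\eta/2$. Apply \eqref{trunc} with a parameter $\eta'\le1$ to each $P_i$, and \eqref{orth} to $A_i=\tilde P_i^2$. This gives
\[
\E\Big|\sum_iu(\xi_i)P_i^2\Big|\le\|u\|_\infty\Big(C\eta'+C_{\eta'}\Big(\sum_i\iota_i^2\Big)^{1/2}\Big)\le\|u\|_\infty\big(C\eta'+C_{\eta'}\sqrt{d\iota_0}\big).
\]
Choosing $\eta'$ and then $\iota_0$ small makes the total error at most $\eta\|\phi'\|_\infty$. Together with the choice of $\chi$, this proves \eqref{ibp}.

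Now take $\phi(x)=\int_x^{x+t}\varphi$ with $\varphi$ continuous and $|\varphi|\le1$. Then \eqref{ibp} yields
\[
\|p_Q(\cdot-t)-p_Q\|_1\le C_\eta|t|+4\eta.
\]

\medskip\noindent\textbf{Part III: one large influence.}
The density $\sum_{x:h(x)=y}g(x)/|h'(x)|$ of $h(\xi)$ depends continuously on $h\in\cH$ in $L^1$. When $g$ is continuous with compact support, this follows from convergence at non-critical values $y$ and Scheff\'e's lemma. The general case follows because taking images contracts the $L^1$ norm. These densities thus form a compact set, and they have a common $L^1$ modulus of continuity $\varpi\le2$ with $\varpi(0^+)=0$.

Suppose that $\iota_i>\iota_0$ for some $i$. Conditioning on the other variables in $Q=\E_iQ+s_ih_i(\xi_i)$ gives
\[
\|p_Q(\cdot-t)-p_Q\|_1\le\E[\varpi(|t|/s_i)].
\]
By Proposition \ref{thick}, $s_i^2/\iota_i$ is a convex combination of thick variables, so it is thick. The right-hand side therefore tends to $0$ with $t$, uniformly in such $Q$. Together with part II, this gives $\limsup_{t\to0}\sup_Q\|p_Q(\cdot-t)-p_Q\|_1\le4\eta$. Since $\eta$ is arbitrary, the proof is complete. \hfill$\Box$

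\end{document}
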